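# Universal First-Passage-Time Distribution in Biased Quenched Trap Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the full distribution of the first-passage time (FPT) over $L$ sites in one realization of a biased quenched trap model. Akimoto and Saito obtained its mean and variance for large $L$. We show that the distribution itself is close to that of an explicit shifted sum of independent exponentials, which involves only the histogram of the traps. The disorder-averaged error in total variation is at most $Cq/\sqrt{L(p-q)}$, where $p$ and $q$ are the jump probabilities and $C$ is an absolute constant. This holds for every size, bias and trap distribution, on a ring and on the infinite line. No formula based on the histogram has a worst-case error of smaller order. At fixed bias the error vanishes for almost every realization on the ring. On the line it does so if and only if the traps have a finite second moment.

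## I. Introduction

Many reactions in a cell must wait until a molecule finds its target. Part of the search is often a slide along DNA, whose sequence makes the local residence times strongly nonuniform [1]. The quenched trap model (QTM) is a minimal description of such motion [2]. Because all trajectories sample the same frozen landscape, the relevant FPT distribution is that of a single realization.

Akimoto and Saito [3] expressed the large-$L$ mean and variance of the FPT in the biased QTM on a ring through the sample mean and variance of the traps. They observed numerically that these formulae also work without periodicity, and later applied them to drift and diffusivity [4]. Exact methods exist for chains with arbitrary rates [5–7], but their output depends on the whole ordered landscape.

Limit distributions are known in separate regimes. Power-law traps give disorder-averaged scaling limits at fixed and vanishing bias [8,9]. A finite second moment gives a quenched central limit theorem [10]. For the related walk with random jump probabilities, the quenched FPT converges weakly to a random combination of exponentials in the power-law regime [11–13], and rates are known in the Gaussian regime [14]. The idea of replacing deep traps by independent exponentials comes from Refs. [11–13]. Sample-dependent FPT distributions have also been studied above two dimensions [15] and for the fully directed QTM [16].

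In this paper, we give one formula for the quenched distribution that covers heavy and light tails, and weak and strong bias. We prove an optimal error bound in total variation without any assumption on the tails. To our knowledge, no such bound was previously available.

## II. Model and Main Results

A particle at $i\in\mathbb Z$ waits an exponential time of mean $\tau_i>0$. It then jumps right with probability $p>1/2$ or left with probability $q=1-p$. Let $T$ be the FPT from $0$ to $L$, and put
$$\delta=p-q,\qquad \varepsilon=q/p,\qquad r=\sqrt\varepsilon,\qquad a_i=\tau_i/\delta .$$
On the *ring*, $\tau_{i+L}=\tau_i$. On the *line*, there is no periodicity. Thermal averages are written $\langle\cdot\rangle$ and disorder averages $\langle\cdot\rangle_{\rm dis}$.

The disorder is *exchangeable* if its law is invariant under permutations of $\tau_0,\dots,\tau_{L-1}$ (ring) or finite permutations of all the $\tau_i$ (line). This includes independent and identically distributed (IID) traps with any law, such as the usual $\Pr(\tau>x)\propto x^{-\alpha}$. On the ring it also includes a random ordering of any fixed list.

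Let $\mu_L$ and $\sigma_L^2$ be the sample mean and variance of $\tau_0,\dots,\tau_{L-1}$. The formulae of Ref. [3] are
$$T_{\rm MFPT}=\frac{L\mu_L}{\delta},\qquad T_{\rm VFPT}=\frac{L(\delta\sigma_L^2+\mu_L^2)}{\delta^3}.\tag{1}$$
With independent unit exponentials $E_i$, we define
$$T^*=\frac{L\mu_L}{\delta}+\frac1\delta\sum_{i=0}^{L-1}\Big(\tau_i-\mu_L+\frac{\mu_L}{\sqrt\delta}\Big)(E_i-1),\qquad \rho=\frac{q}{\sqrt{L\delta}}.\tag{2}$$
The mean and variance of $T^*$ are exactly (1), and its law does not depend on the order of the traps.

Let $d_{\rm TV}$ be the total variation distance between laws in a fixed landscape. Throughout, $c$ and $C$ are positive absolute constants whose values may change.

**Theorem 1.** *For every $L\ge1$, every $p\in(1/2,1]$ and every exchangeable disorder, on the ring or on the line,*
$$\big\langle d_{\rm TV}(T,T^*)\big\rangle_{\rm dis}\le C\rho .\tag{3}$$

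The derivation also gives all cumulants on the ring, for every $L$ and every landscape:
$$\kappa_n=(n-1)!\sum_{i_1=0}^{L-1}\ \sum_{i_2,\dots,i_n\in\mathbb Z}a_{i_1}\cdots a_{i_n}\,r^{|i_1-i_2|+\dots+|i_n-i_1|}.\tag{4}$$
In particular, $\kappa_1=T_{\rm MFPT}$ and
$$\kappa_2=\sum_{i,j=0}^{L-1}c_{ij}a_ia_j,\qquad c_{ij}=\frac{\varepsilon^{|i-j|}+\varepsilon^{L-|i-j|}}{1-\varepsilon^L}.\tag{5}$$

## III. Sample-to-sample fluctuations

Equation (5) shows that the order of the traps has some effect. In the worst case, that effect is as large as the error in (3).

**Theorem 2.** *For every $L\ge4$ and $p\in(1/2,1]$ there is a list of $L$ positive trapping times with the following property. If the list is placed on the ring in uniformly random order, then every fixed probability law $Q$ satisfies*
$$\big\langle d_{\rm TV}(T,Q)\big\rangle_{\rm dis}\ge c\min(1,\rho).$$

Thus, as $L\to\infty$, the histogram determines the FPT distribution uniformly over exchangeable disorders if and only if $L(p-q)\to\infty$. At fixed bias we can also follow a single realization.

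**Theorem 3.** *Fix $p\in(1/2,1)$ and an IID sequence of traps with any law. Form a ring from its first $L$ terms. Almost surely, $d_{\rm TV}(T,T^*)\to0$ and $\kappa_2/T_{\rm VFPT}\to1$.*

Equation (4) also locates the self-averaging transition of every cumulant at fixed bias. The ratio $\kappa_n/L$ is a summable combination of spatial averages of products of $n$ traps. If $\langle\tau^{2n}\rangle_{\rm dis}<\infty$, it converges in mean square to a positive constant, by Hölder's inequality and the law of large numbers. Otherwise $\kappa_n\ge a_0^n$ has an infinite second moment. The relative disorder variance therefore vanishes exactly for $\alpha>2n$, extending the thresholds $2$ and $4$ of Ref. [3].

## IV. Biased QTM with a nonperiodic landscape

On the line, Theorem 1 shows that (2) is accurate for all but a vanishing fraction of realizations. Convergence along a single realization has a sharp threshold.

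**Theorem 4.** *Fix $p\in(1/2,1)$ and IID traps on the line.*

*(a) If $\langle\tau^2\rangle_{\rm dis}<\infty$, then $d_{\rm TV}(T,T^*)\to0$ almost surely. Otherwise $\limsup_L d_{\rm TV}(T,T^*)>0$ almost surely.*

*(b) If $\langle\ln(1+\tau)\rangle_{\rm dis}<\infty$, then $\langle T\rangle/T_{\rm MFPT}$ and ${\rm Var}(T)/T_{\rm VFPT}$ tend to $1$ in probability.*

Part (b) proves the numerical observation of Ref. [3]. The failure in part (a), which occurs for $\alpha\le2$, comes from record-breaking traps next to the target.

## V. Derivation of Main Results

Step 1 gives exact transforms, and Step 2 proves Theorem 1. Theorems 2–4 are proved in Appendices C and D.

For $q=0$, $T$ and $T^*$ have the same law, so we assume $q>0$. We allow traps with $\tau_i=0$, which are crossed instantly. Set
$$\bar a=\frac{\mu_L}{\delta},\qquad \chi=\sum_{l\ne0}\varepsilon^{|l|}=\frac{2q}{\delta},\qquad \eta=(\delta^{-1/2}-1)\bar a,\qquad R^2=T_{\rm VFPT}.$$
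Then $T^*=L\bar a+\sum_i(a_i+\eta)(E_i-1)$, and
$$R^2=\sum_ia_i^2+\chi L\bar a^2\ge\frac{L\bar a^2}{\delta},\qquad \eta\le\chi\bar a\le2\rho R,\qquad \delta\le1-\varepsilon\le2\delta.\tag{6}$$

### Step 1: Exact transforms

This step uses the classical transfer-matrix method. Let $u_i=\langle e^{-sT}\rangle$ for a particle starting at $i$, with $s>0$. For $i<L$ we have $(1+s\tau_i)u_i=pu_{i+1}+qu_{i-1}$. With $v_i=(q/\delta)(u_i-u_{i-1})$, this becomes
$$\begin{pmatrix}u_{i+1}\\v_{i+1}\end{pmatrix}=B\begin{pmatrix}1&0\\sa_i&1\end{pmatrix}\begin{pmatrix}u_i\\v_i\end{pmatrix},\qquad B=\begin{pmatrix}1&1-\varepsilon\\0&\varepsilon\end{pmatrix}.\tag{7}$$
The power $B^d$ is obtained by replacing $\varepsilon$ with $\varepsilon^d$. Let $\Pi$ be the product of the matrices (7) for $0\le i<L$. Its entries are positive for a nonzero landscape, and $\det\Pi=\varepsilon^L$.

On the ring, put $F=u_0$. The Markov property and periodicity give $(u_L,v_L)=(u_0,v_0)/F$. This vector is nonnegative, so $1/F$ is the largest eigenvalue of $\Pi$. Expanding the trace in $s$ gives
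$$\frac1F+\varepsilon^LF=1+\varepsilon^L+\sum_{k\ge1}s^k\sum_{0\le i_1<\dots<i_k<L}\ \prod_{m=1}^ka_{i_m}(1-\varepsilon^{i_{m+1}-i_m}),\tag{8}$$
where $i_{k+1}=i_1+L$.

Next, let $\Theta$ be the total time spent in $[0,L)$ by a particle that starts at $0$ and is never stopped. Its transform obeys (7) with $a_i=0$ outside $[0,L)$, $v_0=0$ and $u_{+\infty}=1$. Hence
$$\frac1{\langle e^{-s\Theta}\rangle}=(1,1)\,\Pi\begin{pmatrix}1\\0\end{pmatrix}=\det(1+sM),\qquad M_{ij}=\sqrt{a_ia_j}\,r^{|i-j|},\tag{9}$$
where $0\le i,j<L$. To check the second equality, expand both sides in $s$. The set $i_1<\dots<i_k$ contributes $\prod_ma_{i_m}\prod_{m<k}(1-\varepsilon^{i_{m+1}-i_m})$ to each. On the right, this holds because $r^{|i-j|}$ is the covariance of a Gaussian Markov chain, whose determinant is a product of conditional variances.

Thus $\Theta$ has the law of $\sum_k\lambda_kE_k$, where $\lambda_k\ge0$ are the eigenvalues of $M$.

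On the ring, extend $M$ to a bounded operator on $\ell^2(\mathbb Z)$. Let $\nu_i$ be its spectral probability measure at site $i$, which has mean $a_i$, and put $\nu=\sum_{i=0}^{L-1}\nu_i$. Let $M_N$ be the restriction to $N$ periods. Dominated convergence gives $N^{-1}{\rm tr}M_N^n\to\int x^nd\nu$, and the spectra are uniformly bounded. By (9), $N^{-1}\ln\det(1+sM_N)\to\ln(1/F)$. Therefore
$$\langle e^{-sT}\rangle=\exp\Big(-\int\ln(1+sx)\,\nu(dx)\Big),\tag{10}$$
a relation of Thouless type [17]. Expansion in $s$ proves (4) and (5).

### Step 2: Derivation of the universal distribution

We may assume $\rho\le10^{-3}$, since (3) is otherwise trivial. This implies $L\delta\ge1/2$. We write $|x|$ for the Euclidean norm and $\|\cdot\|$ for the total mass of the absolute value of a signed measure. The following lemma is proved in Appendix A.

**Lemma.** *Let $x,y$ be vectors with nonnegative entries, and $x\ne0$.*

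*(a) The density $f$ of $\sum x_iE_i$ satisfies $f\le1/|x|$ and $\|f'\|\le2/|x|$. A shift by $h$ changes its law by at most $|h|/|x|$ in $d_{\rm TV}$.*

*(b) $d_{\rm TV}\big(\sum x_i(E_i-1),\sum y_i(E_i-1)\big)\le C|x-y|/|x|$.*

*(c) If $\max x_i\le|x|/4$, the density with transform $\prod(1+sx_i)^{-1/2}$ satisfies $\|f^{(m)}\|\le C|x|^{-m}$ for $m=2,3$.*

The matrix $K_{ij}=\varepsilon^{|i-j|}$ on $[0,L)$ is positive definite. Its row sums lie between $(1-\varepsilon^L)/(1-\varepsilon)\ge c/\delta$ and $1/\delta$. We have $a^{\sf T}Ka\ge|a|^2$, and Cauchy–Schwarz gives $a^{\sf T}Ka\ge(\mathbf 1^{\sf T}Ka)^2/\mathbf 1^{\sf T}K\mathbf 1$. Hence, for every landscape,
$${\rm Var}\,\Theta=a^{\sf T}Ka\ge c\big(|a|^2+L\bar a^2/\delta\big)\ge cR^2.\tag{11}$$
We now pass from $T$ to $T^*$ by four comparisons. Put
$$b_j=\sum_{0\le i<L,\ i\ne j}a_i\varepsilon^{|i-j|}.$$

**(i) The ends of the interval.** Let $W$ be the time spent in $[0,L)$ before reaching $L$, and let $\sigma_W$ be its standard deviation. This is the passage time of a birth–death chain from its reflecting end, so it is a sum of independent exponentials [18]. Moreover, $\Theta=W+U$, where $U\ge0$ is independent of $W$ and has mean $b_L$.

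By the Chebyshev and Markov inequalities, $|\Theta-\langle W\rangle|\le2\sigma_W+4b_L$ with probability at least $1/2$. The density of $\Theta$ is at most $C/R$, so $\sigma_W+b_L\ge cR$. If $b_L\ge cR/2$, the bound (12) below is trivial. Otherwise $\sigma_W\ge cR/2$, and Lemma (a) gives $d_{\rm TV}(W,\Theta)\le Cb_L/R$.

To compare $T$ with $W$, first set to zero every $a_{-j}>R$ with $j\ge1$. Site $-j$ is visited with probability at most $\varepsilon^j$, so this costs at most the sum of $\varepsilon^j$ over those sites.

Write $T=\int_0^H\tau_{Y_t}dt$, where $Y$ is the unit-rate biased walk and $H$ is its hitting time of $L$. Let $V_t$ be this integral over $[0,t]$. Let $W_t$ be the integral over those times in $[t,H]$ at which $Y\ge0$. For a smooth function $|\phi|\le1$,
$$\phi(T)-\phi(W)=\int_0^H\tau_{Y_t}\mathbf 1_{\{Y_t<0\}}\,\phi'(V_t+W_t)\,dt.$$
Given the past, on $\{t<H,\,Y_t<0\}$ the variable $W_t$ has the law of $W$. The conditional mean of $\phi'$ is therefore at most $2/\sigma_W$ in modulus. The mean time spent at $-j$ is at most $\varepsilon^ja_{-j}$. Altogether,
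$$d_{\rm TV}(T,\Theta)\le C\Big[\frac{b_L}R+\sum_{j\ge1}\varepsilon^j\min\Big(1,\frac{a_{-j}}R\Big)\Big].\tag{12}$$

**(ii) The three deepest traps.** Let $J$ be the set of sites of the $\min(3,L)$ deepest traps in $[0,L)$. Let $a'$ be the landscape with these traps set to zero. Primes on $M,\Theta,R,\eta,T^*$ refer to $a'$.

Choose unit vectors $z_i$ with $z_i\cdot z_j=r^{|i-j|}$. For $j\in J$, put $A=\sum_{i\ne j}a_iz_iz_i^{\sf T}$. Its spectral probability measure $\omega$ at $z_j$ has mean $b_j$. The rank-one determinant formula gives
$$D:=\det(1+sM)=\det(1+sA)\Big(1+sa_j\int\frac{\omega(dx)}{1+sx}\Big).$$
Replacing trap $j$ by an independent summand $a_jE_j$ changes $D$ to $\tilde D=(1+sa_j)\det(1+sA)$, and
$$\frac1D-\frac1{\tilde D}=\frac sD\cdot\frac{sa_j}{1+sa_j}\cdot\int\frac{x\,\omega(dx)}{1+sx}.$$
The three factors are transforms of signed measures with norms at most $C/R$, $2$ and $b_j$. The replacement thus costs at most $Cb_j/R$.

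We repeat this for each $j\in J$, keeping the exponentials already split off in the first factor. At every stage the total variance is at least $cR^2$. This follows from (11) for the remaining landscape and from $(\sum_Ja_j)^2/(L\delta)\le6\sum_Ja_j^2$. With independent summands, define
$$X_0=\sum_{j\in J}a_jE_j+\Theta',\qquad X_1=\sum_{j\in J}a_jE_j+T^{*\prime}.$$
We have shown that
$$d_{\rm TV}(\Theta,X_0)\le\frac CR\sum_{j\in J}b_j.\tag{13}$$

**(iii) The remaining traps.** If $a'=0$, then $X_0=X_1$. Otherwise put
$$\Delta_2={\rm tr}M'^2-R'^2,\qquad \Delta_3={\rm tr}M'^3-\sum_ia_i'^3\ge0.$$
We claim that
$$d_{\rm TV}(X_0,X_1)\le C\Big[\rho+\frac{|\Delta_2|}{R'^2}+\frac{\Delta_3}{R'^3}\Big].\tag{14}$$
We may assume $|\Delta_2|\le R'^2/2$ and $\Delta_3\le10^{-3}R'^3$.

Let $\lambda_k$ now be the eigenvalues of $M'$, and let $y_i=a_i'+\eta'$, so that $|y|=R'$. For $x\ge0$ define
$$w(x)=\sum_k(\lambda_k-x)_+-\sum_i(a_i'-x)_+,\qquad w^*(x)=\sum_i(y_i-x)_+-\sum_i(a_i'-x)_+.$$
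Both functions are nonnegative. For $w$, this is Schur's theorem that the spectrum of a symmetric matrix majorizes its diagonal. Integration gives
$$\int(w-w^*)\,dx=\frac{\Delta_2}2,\qquad \int xw\,dx=\frac{\Delta_3}6,\qquad \int xw^*dx\le\frac{\eta'R'^2}2\le\rho R'^3.$$

Let $\Psi_m=\ln\langle e^{-sX_m}\rangle$. The variables $X_0$ and $X_1$ have equal means. Taylor's formula for $sy-\ln(1+sy)$ therefore gives
$$\Psi_0-\Psi_1=\int_0^\infty(w-w^*)(x)\frac{s^2}{(1+sx)^2}\,dx.$$
Let $f_u$ be the density with transform $e^{u\Psi_0+(1-u)\Psi_1}$, which is a shifted sum of gamma variables. Let $\Gamma_x$ be the gamma density of shape $2$ and mean $2x$. Differentiating in $u$ shows that
$$f_1-f_0=\int_0^1du\int_0^\infty(w-w^*)(x)\,\Gamma_x*f_u''\,dx.$$
Since $\|\Gamma_x*f_u''-f_u''\|\le2x\|f_u'''\|$, the claim follows once $\|f_u^{(m)}\|\le CR'^{-m}$ for $m=2,3$. There are two cases.

- If $\max a_i'>10^{-3}R'$, all three removed traps exceed $10^{-3}R'$. Their exponential densities are convolution factors of $f_u$. Placing one derivative on each of $m$ of them gives the bound.
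- Otherwise $\max y_i\le3\cdot10^{-3}R'$ by (6). Also $\max\lambda_k^3\le\Delta_3+\sum a_i'^3\le2\cdot10^{-3}R'^3$, while $|\lambda|^2\ge R'^2/2$. Lemma (c) applies to both $\lambda$ and $y$. It supplies a convolution factor of $f_u$ with the required bound, from $\lambda$ when $u\ge1/2$ and from $y$ when $u\le1/2$.

This proves (14).

**(iv) Restoring the coefficients.** The variables $X_1$ and $T^*$ have equal means. After centering, both have the form in Lemma (b). Padded with zeros, their coefficient vectors differ in norm by at most
$$\sqrt3(\eta+\eta')+\sqrt L(\eta-\eta')\le C\rho R.$$
Here we used (6), $\eta-\eta'=(\delta^{-1/2}-1)\sum_Ja_j/L$ and $\delta^{-1/2}-1\le2q/\sqrt\delta$. Thus $d_{\rm TV}(X_1,T^*)\le C\rho$.

Combining the four comparisons gives a bound for each individual landscape:
$$d_{\rm TV}(T,T^*)\le C\Big[\rho+\frac{b_L+\sum_Jb_j}{R}+\sum_{j\ge1}\varepsilon^j\min\Big(1,\frac{a_{-j}}R\Big)+\frac{|\Delta_2|}{R'^2}+\frac{\Delta_3}{R'^3}\Big].\tag{15}$$
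The last two terms are omitted if $a'=0$. Appendix B shows that each term has disorder average at most $C\rho$. This proves Theorem 1. ∎

## VI. Discussion

The formulae of Ref. [3] are the first two cumulants of the explicit distribution (2). In that distribution, each trap contributes an independent exponential of scale $\tau_i/\delta$. Backtracking adds the same amount $\eta$ to every scale, and a shift restores the mean. The description is uniformly accurate exactly when $\rho$ is small, whatever the glass parameter $\alpha$.

Theorem 2 concerns the worst histogram on the ring, so a particular trap law may allow a smaller error. We have not optimized the constants. Our proof uses exponential waiting times. Spatially correlated disorder lies outside Theorem 1, although (15) still applies to it.

## Appendix A: Proof of the Lemma

**(a)** A convolution of exponential densities is log-concave. A log-concave density is bounded by the inverse of its standard deviation [19]. It is also unimodal, so $\|f'\|=2\sup f$. The shift bound follows by integrating $f'$.

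**(b)** Put $h=y-x$ and assume $|h|\le|x|/2$, since otherwise there is nothing to prove. For $z=x+uh$ with $0\le u\le1$, we have $|z|\ge|x|/2$. Put $Z=\sum z_i(E_i-1)$. For a smooth $|\phi|\le1$,
$$\frac d{du}\langle\phi(Z)\rangle=\Big\langle\phi'(Z)\sum_ih_i(E_i-1)\Big\rangle.$$

Suppose some $z_j\ge|z|/2$. Integrating first over $E_j$ bounds the sum of the terms $i\ne j$ by $2|h|/z_j$. Integration by parts bounds the term $i=j$ by $4|h|/z_j$.

Otherwise, split the indices into two groups, each carrying at least a quarter of $|z|^2$. For the terms of one group, average first over the other group and use (a). Each group contributes at most $4|h|/|z|$.

In both cases the derivative is at most $C|h|/|x|$ in modulus, which proves (b).

**(c)** Normalize $|x|=1$, and let $\hat f$ be the characteristic function of the centered law. Concavity of the logarithm gives
$$|\hat f(t)|=\prod(1+t^2x_i^2)^{-1/4}\le(1+t^2/16)^{-4}.$$
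Differentiating $\ln\hat f$ gives $|\hat f'|\le|t||\hat f|$. Now apply $\|g\|\le C(\|\hat g\|_{L^2}+\|\hat g'\|_{L^2})$, which follows from Cauchy–Schwarz and Plancherel, to $g=f''$ and $g=f'''$.

## Appendix B: Disorder averages

**The negative axis.** Put $S=L\bar a$. By (6),
$$\min(1,a_{-j}/R)\le2\sqrt{L\delta}\,\min(1,a_{-j}/S).$$
On the ring, $a_{-j}/S$ has mean $1/L$. On the line, $\min(1,a_{-j}/S)\le2a_{-j}/(a_{-j}+S)$, which has mean $2/(L+1)$. Since $\sum_{j\ge1}\varepsilon^j=q/\delta$, this term of (15) averages to at most $4\rho$.

**The terms $b_j$.** Condition on the list of traps in $[0,L)$, with labels to break ties. The order is then uniformly random, and $R,R'$ are fixed. Given the position of one trap, any other site has mean at most $2\bar a$. Each $b_j$ in (15) therefore has mean at most $2\chi\bar a\le4\rho R$.

**The term $\Delta_3$.** The landscape $a'$ is also uniformly ordered. We drop the primes and take $L\ge4$, since otherwise $a'=0$. We have
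$$\Delta_3=3\sum_{i\ne j}a_i^2a_j\varepsilon^{|i-j|}+6\sum_{i<j<k}a_ia_ja_k\varepsilon^{k-i}.$$
At distinct sites, $\langle a_i^2a_j\rangle_{\rm dis}\le2\bar a|a|^2/L$ and $\langle a_ia_ja_k\rangle_{\rm dis}\le3\bar a^3$. Hence
$$\langle\Delta_3\rangle_{\rm dis}\le6\chi\bar a\,(|a|^2+\chi L\bar a^2)\le12\rho R^3.$$

**The term $\Delta_2$.** Put $\xi_i=a_i-\bar a$ and $\beta_i=\sum_{j\notin[0,L)}\varepsilon^{|i-j|}$. Then
$$\Delta_2=Z-\bar a\sum_i\beta_i(2a_i-\bar a),\qquad Z=\sum_{i\ne j}\varepsilon^{|i-j|}\xi_i\xi_j.$$
Since $\sum\beta_i\le\chi/\delta$, the second term has mean modulus at most $3\chi R^2/L$. Note that $\chi/L\le3\rho$.

Because $\sum\xi_i=0$, sums over distinct indices satisfy
$$\sum\xi_i^2\xi_j^2\le|\xi|^4,\qquad \sum\xi_i^2\xi_j\xi_k=2\sum\xi_i^4-|\xi|^4,\qquad \sum\xi_i\xi_j\xi_k\xi_l=-3\sum\xi_i^2\xi_j\xi_k.$$
The corresponding averages are thus at most $C|\xi|^4$ times $L^{-2}$, $L^{-3}$ and $L^{-4}$ in modulus. Using $\sum_{l\ne0}\varepsilon^{2|l|}=2q^2/\delta$, we obtain
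$$\langle Z^2\rangle_{\rm dis}\le C|\xi|^4\Big(\frac{q^2}{L\delta}+\frac{\chi^2}{L^2}\Big)\le C\rho^2R^4.$$
Therefore $\langle|\Delta_2|\rangle_{\rm dis}\le C\rho R^2$.

## Appendix C: Proof of Theorem 2

Let $G(a)$ be either $\langle e^{-sT}\rangle$ for some $s>0$ or $|\langle e^{itT}\rangle|$ for some real $t$. Both are $2$-Lipschitz in $d_{\rm TV}$. It suffices to find two landscapes $a,\tilde a$, each a uniform ordering of the same possibly random list, such that
$$\langle|G(a)-G(\tilde a)|\rangle_{\rm dis}\ge c\min(1,\rho).\tag{C1}$$
Indeed, by the triangle inequality, some value of the list then keeps $G(a)$ at mean distance at least $(c/2)\min(1,\rho)$ from every constant. Zero traps may be used, since $G$ is continuous in $a$ and they can afterwards be made slightly positive.

Let $N_0$ be a large absolute constant, fixed by Case 1.

**Case 1: $L\delta\ge N_0$.** Take $a_i\in\{0,1\}$ IID with mean $\theta=\delta/2$. Put $k=L\theta$ and $N=\sum a_i$. Let $\tilde a$ be the image of $a$ under a fixed permutation $\pi$.

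By (5), $Z=\kappa_2(a)-\kappa_2(\tilde a)$ is a quadratic form with kernel $h_{ij}=c_{ij}-c_{\pi i,\pi j}$. Its diagonal and row sums vanish, so
$$Z=\sum_{i\ne j}h_{ij}(a_i-\theta)(a_j-\theta).$$
The average of $\sum h_{ij}^2$ over all $\pi$ is
$$2\sum_{i\ne j}c_{ij}^2-\frac{2(\sum_{i\ne j}c_{ij})^2}{L(L-1)}\ge\frac{Lq^2}{\delta}-4\chi^2\ge\frac{Lq^2}{2\delta}.$$
Choose $\pi$ attaining this bound. Then $\langle Z^2\rangle_{\rm dis}\ge cq^2k$.

We also have $|h_{ij}|\le Cq$ and $\theta\sum_j|h_{ij}|\le Cq$. Expand $Z^4$ as a sum over multigraphs with four edges. A nonzero average requires every vertex to have degree at least two, so there are at most two components. Each vertex contributes a factor at most $\theta$ in modulus. Summing along a spanning tree bounds a component with $e$ edges by $k(Cq)^e$. Hence $\langle Z^4\rangle_{\rm dis}\le Cq^4k^2$, and Hölder's inequality gives
$$\langle|Z|\rangle_{\rm dis}\ge cq\sqrt k.\tag{C2}$$

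Take $G=|\langle e^{itT}\rangle|$ with $t^2=1/k$. By (10), $G=e^{-\ell/2}$, where $\ell=\int\ln(1+t^2x^2)\,d\nu\le\kappa_2/k$. Both $g(x)=t^2x^2-\ln(1+t^2x^2)$ and $t^4x^4/2-g(x)$ are convex. Jensen's inequality for each $\nu_i$ gives
$$\ell=N\ln(1+t^2)+\frac{\kappa_2-N}k-\zeta,\qquad 0\le\zeta\le\frac1{2k^2}\Big(\int x^4d\nu-N\Big).$$

To bound $\int x^4d\nu$, use (4) and include also the paths that wind around the ring. This replaces $r^{|i-j|}$ by $\hat c_{ij}=\sum_mr^{|i-j+mL|}$. These entries satisfy $\hat c_{ii}\le1+Cq$, $\hat c_{ij}\le Cr$ for $j\ne i$, and $\theta\sum_{j\ne i}\hat c_{ij}\le Cr$. Paths staying at one site contribute at most $N(1+Cq)$. Every other closed path has at least two edges between distinct sites. The spanning-tree bound shows that these paths contribute at most $Ckr^2\le Ckq$ on average. Thus $\langle\zeta\rangle_{\rm dis}\le Cq/k$.

Finally, $\langle\kappa_2\rangle_{\rm dis}\le Ck$ and $\langle Z^2\rangle_{\rm dis}\le Cq^2k$. By the Markov and Cauchy–Schwarz inequalities, there is an absolute constant $\Lambda$ such that half of the bound (C2) survives on the event $\kappa_2(a),\kappa_2(\tilde a)\le\Lambda k$. On this event $|G-\tilde G|\ge\frac12e^{-\Lambda/2}|\ell-\tilde\ell|$. Consequently,
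$$\langle|G-\tilde G|\rangle_{\rm dis}\ge\frac{cq}{\sqrt k}-\frac{Cq}k.$$
This proves (C1) once $N_0$ is large enough.

**Case 2: $L\delta<N_0$.** Take two traps with $a_i=1$ and set all others to zero. Their clockwise separation $d$ is uniform on $\{1,\dots,L-1\}$. Let $\tilde a$ be an independent copy.

Take $G=F$ at $s=1/(1-\varepsilon^L)$. Equation (8) reads
$$\frac1F+\varepsilon^LF=3+\varepsilon^L+y_d,\qquad y_d=\frac{(1-\varepsilon^d)(1-\varepsilon^{L-d})}{(1-\varepsilon^L)^2}\in[0,1].$$
Hence $F\ge1/5$ and $|F-\tilde F|\ge|y_d-y_{\tilde d}|/25$.

For $\tilde d\le L/4$ and $3L/8\le d\le5L/8$, concavity of $m\mapsto1-\varepsilon^m$ gives
$$y_d-y_{\tilde d}=\frac{\varepsilon^{\tilde d}(1-\varepsilon^{d-\tilde d})(1-\varepsilon^{L-d-\tilde d})}{(1-\varepsilon^L)^2}\ge\frac{\varepsilon^{\tilde d}}{64}.$$
This range of $d$ has probability at least $1/8$. Summing over $\tilde d$ yields
$$\langle|F-\tilde F|\rangle_{\rm dis}\ge cq\,\frac{1-e^{-L\delta/8}}{L\delta}\ge cq.$$
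Since $\min(1,\rho)\le4q$, (C1) follows. ∎

## Appendix D: Proofs of Theorems 3 and 4

Here constants may depend on $p$. Limits are almost sure unless stated otherwise.

**Finite second moment.** We have $\max_{0\le i<L}a_i=o(\sqrt L)$. By the strong law at each fixed separation, $R^2/L$, ${\rm tr}M^2/L$ and the ring variance $\kappa_2/L$ have the same positive limit. Removing three traps does not change these limits, so $\Delta_2=o(L)$.

Also $b_j\le\chi\max a_i$, and $\Delta_3\le C(\max a_i)\,{\rm tr}M^2=o(L^{3/2})$. The negative-axis term in (15) vanishes by the bound on $\max a_i$ on the ring, and by dominated convergence on the line. Thus (15) tends to zero in both geometries.

**Infinite second moment, ring.** Now $|a|^2/L\to\infty$. Splitting the traps at a large fixed level and applying Cauchy–Schwarz gives $L\bar a^2=o(|a|^2)$. Hence $R\sim|a|$, and Lemma (b) gives $d_{\rm TV}(T^*,\sum a_iE_i)\to0$.

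We next show that $\kappa_2\sim|a|^2$. By (4) and dominated convergence, it suffices to prove $\sum_ia_ia_{i+l}=o(|a|^2)$ for each fixed $l\ge1$. The $l$ terms that wrap around the ring each contain one of the fixed numbers $a_0,\dots,a_{l-1}$, so they are negligible. Put $X_i=a_i^2$ and $Y_i=\min(X_i,X_{i+l})$. By Cauchy–Schwarz, it remains to prove
$$\sum_{i<L-l}Y_i=o\Big(\sum_{i<L}X_i\Big).\tag{D1}$$

We use Erickson's criterion [21]. Suppose IID variables $Z_n$ satisfy $\mathbb E Z^-=\infty$ and
$$\mathbb E\big[Z/m_-(Z);\,Z>0\big]<\infty,\qquad m_-(x)=\mathbb E\min(Z^-,x).$$
Then their partial sums tend to $-\infty$.

Fix $\Lambda\ge1$ and take $Z=\Lambda Y_i-X_{i-1}$, with $i\ge1$ running through one residue class modulo $l+2$. These variables are IID. Put $m(x)=\mathbb E\min(X,x)$, which is unbounded. Restricting to bounded $Y_i$ shows that $m_-\ge c_\Lambda m$ for some $c_\Lambda>0$ depending on the trap law.

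The function $x/m(x)$ is increasing and at most $1/\bar F(x)$, where $\bar F(x)=\Pr(X\ge x)$. The expectation in the criterion is therefore at most a constant times
$$\mathbb E\big[1/\bar F(Y)\big]\le2\,\mathbb E\big[\mathbf 1_{\{X_2\ge X_1\}}/\bar F(X_1)\big]=2.$$
Summing over the residue classes bounds the upper limit of the ratio in (D1) by $1/\Lambda$. Since $\Lambda$ is arbitrary, (D1) holds.

By (10), $T$ has the law of a sum of independent variables $\int x\,\mathcal G_i(dx)$, where $\mathcal G_i$ is a gamma random measure with shape measure $\nu_i$. The total mass of $\mathcal G_i$ is a unit exponential, independent of the normalized measure [20]. Hence $T$ has the law of $\sum D_iE_i$, with all factors independent and $D_i\ge0$. Comparing moments gives
$$\langle D_i\rangle=a_i,\qquad \sum_i{\rm Var}D_i=\tfrac12(\kappa_2-|a|^2).$$
Conditioning on the $D_i$ and using Lemma (a) and (b), we find
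$$d_{\rm TV}\Big(T,\sum a_iE_i\Big)\le C\sqrt{\kappa_2/|a|^2-1}\to0.$$
This completes the proof of Theorem 3.

**Infinite second moment, line.** Kesten's theorem [22] states that positive IID variables with infinite mean satisfy $\limsup X_n/(X_0+\dots+X_{n-1})=\infty$. Take a subsequence on which $\sum_{0\le i<L-1}a_i^2=o(a_{L-1}^2)$, and put $S=\sum_{0\le i<L-1}a_i$. Since $L\bar a^2=o(|a|^2)$, the variable $(T^*-S)/a_{L-1}$ converges in law to a unit exponential $E$.

We split $T$ into three parts.

- The time at $L-1$ is exponential with mean $\tau_{L-1}/p=(\delta/p)a_{L-1}$.
- The total time ever spent in $[0,L-1)$ has mean $S$ and variance at most $\sum_{i<L-1}a_i^2/\delta$. The portion after reaching $L$ has mean $o(a_{L-1})$.
- The time on the negative axis is bounded by a finite random variable that does not depend on $L$.

Hence $(T-S)/a_{L-1}$ converges in law to $(\delta/p)E$. Since $\delta/p<1$, the two limits differ, and the distance stays bounded away from zero on this subsequence. This proves Theorem 4(a).

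**Moments on the line.** A site $j$ steps behind the particle is visited with probability $\varepsilon^j$, and the time then spent there is exponential. Minkowski's inequality gives
$$\langle(T-\Theta)^2\rangle^{1/2}\le\sqrt2\sum_{j\ge1}r^ja_{-j}+\sqrt2\sum_{j=1}^Lr^ja_{L-j}.$$
The first sum is finite under the logarithmic moment condition, and $R\to\infty$. The second sum, divided by $R$, has disorder average $O(L^{-1/2})$. So the right side is $o(R)$ in probability.

Finally, $\langle\Theta\rangle=T_{\rm MFPT}\ge cR$. The estimate of $\Delta_2$ in Appendix B, applied to $a$ itself, gives ${\rm Var}\,\Theta/R^2\to1$ in probability. This proves Theorem 4(b). ∎
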